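\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}
\usepackage[inner=1.0in,outer=1.0in,bottom=1.0in,top=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\av}{av}

\title{Counting nodal domains of Maa\ss\ forms with two derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zenz has shown that an even Hecke--Maa\ss\ cusp form for the modular
group with spectral parameter $T$ changes sign $\gg T^{1/6-\eps}$ times
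on each fixed compact segment of the imaginary axis above $i$, and that
$\gg T^{1/6-\eps}$ inert nodal domains meet the segment. We give a short
proof. An elementary inequality bounds the number of sign changes of a
function from below in terms of its supremum and the $L^2$ norms of its
derivatives of order at most two. Two cases of a Rellich identity then
suffice. The only analytic inputs are quantum unique ergodicity and the
Iwaniec--Sarnak bound. Fourier expansions, Dirichlet polynomials and
special functions are not needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Lower bounds for the number of nodal domains of an eigenfunction are
hard to obtain, because this number is not a local quantity. A reflection
symmetry can reduce the question to one dimension, where it becomes a
count of sign changes along the fixed curve. Zenz \cite{Zenz26} recently
obtained an unconditional polynomial bound of this kind on the modular
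surface. The purpose of this note is to give a short proof of his theorem.

Let $X=\PSL_2(\ZZ)\backslash\HH$ carry the measure $d\mu=dx\,dy/y^2$, of
total mass $\pi/3$, and let $\Delta_+=-y^2(\partial_x^2+\partial_y^2)$.
The letter $\phi$ always denotes a real Hecke--Maa\ss\ cusp form with
\[
 \Delta_+\phi=(T^2+1/4)\phi,\qquad T>0,\qquad
 \phi(-\overline z)=\phi(z),\qquad \int_X\phi^2\,d\mu=1.
\]
Given $1<y_0<y_1<\infty$, let $\beta$ be the segment from $iy_0$ to
$iy_1$, and let $K_\beta(\phi)$ count the interior points of $\beta$ at
which $\phi|_\beta$ changes sign. The nodal domains of $\phi$ are the
components of $\{\phi\ne0\}$ in $X$. Those that meet $\beta$ are
preserved by $z\mapsto-\overline z$, that is, they are inert in the
terminology of \cite{GRS13}. Their number is denoted by
$N_{\mathrm{in}}^\beta(\phi)$.

\begin{theorem}[Zenz]\label{thm:main}
Fix $\beta$ and $\eps>0$. For all $\phi$ with $T$ sufficiently large,
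\[
 K_\beta(\phi)\gg_{\beta,\eps}T^{1/6-\eps},\qquad
 N_{\mathrm{in}}^\beta(\phi)\gg_{\beta,\eps}T^{1/6-\eps}.
\]
\end{theorem}

The reduction to sign changes is due to Ghosh, Reznikov and Sarnak
\cite{GRS13}, who reached the exponent $1/12$ on long segments under the
Lindel\"of hypothesis. Jung \cite{Jung16} reached $1/8$ unconditionally
for almost all forms. On compact surfaces with a separating reflection,
Jang and Jung \cite{JJ18} showed that quantum unique ergodicity (QUE)
makes the number of nodal domains tend to infinity, but without a rate.
Ki \cite{Ki26} and Lee \cite{Lee26} find $T^{1-\eps}$ sign changes on
many vertical segments, whose horizontal positions depend on the form.

The analytic statement behind our proof concerns derivatives along
$\beta$. Put
\[
 h=(T^2+1/4)^{-1/2},\qquad I=(\log y_0,\log y_1),\qquad u(s)=\phi(ie^s).
\]
Choose once and for all $\psi\in C_c^\infty(I)$ with $0\le\psi\le1$ and
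$\psi\not\equiv0$, and set
\[
 v=\psi u,\qquad M_j=h^{2j}\int_\RR v^{(j)}(s)^2\,ds,\qquad
 H=\frac3\pi\int_\RR\psi(s)^2\,ds>0.
\]

\begin{theorem}\label{thm:differences}
Let $c_j=\frac1{2\pi}\int_0^{2\pi}\cos^{2j}\omega\,d\omega$. For each
fixed integer $j\ge0$, we have $M_j-M_{j+1}\to Hc_j/(j+1)$ as
$T\to\infty$. In particular,
\begin{equation}\label{eq:two-limits}
 M_0-M_1\longrightarrow H,\qquad M_1-M_2\longrightarrow\frac H4.
\end{equation}
\end{theorem}

On compact surfaces these limits are due to Jang and Jung
\cite[Thm.~3.1]{JJ18}. We prove them for $X$ by an integration by parts
in Section~\ref{sec:energy}. Our main observation is that the two limits
\eqref{eq:two-limits} already imply
\begin{equation}\label{eq:count}
 K_\beta(\phi)\gg_\beta\frac T{S^2},\qquad S=\sup_\beta|\phi|,
\end{equation}
by way of an inequality valid for every compactly supported $C^2$
function (Lemma~\ref{lem:count}).

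We quote three results, all of which are also used in \cite{Zenz26}. The
first is arithmetic QUE, stated below as Theorem~\ref{thm:que}. The
second is the bound of Iwaniec and Sarnak \cite{IS95},
\begin{equation}\label{eq:supnorm}
 S\ll_{\beta,\eps}T^{5/12+\eps}\qquad\text{for every }\eps>0.
\end{equation}
The third is the topological inequality \cite[(6)]{GRS13},
\begin{equation}\label{eq:topology}
 N_{\mathrm{in}}^\beta(\phi)\ge1+\tfrac12K_\beta(\phi).
\end{equation}

\subsection*{Notation}
We write $\|\cdot\|$ for the norm of $L^2(\RR)$ and
$\langle\cdot,\cdot\rangle$ for the inner product of $L^2(X,\mu)$. Limits
are taken along an arbitrary sequence of forms with $T\to\infty$, so they
are uniform in $\phi$. Implied constants may depend on $\beta$, on the
cutoffs and on $j$.

\section{Outline}
\label{sec:outline}

Any compactly supported $v$ satisfies $M_0M_2\ge M_1^2$, by integration
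by parts and Cauchy--Schwarz. If $v$ has constant sign, the identity
underlying Sturm's comparison theorem improves this to
$M_0M_2\ge2M_1^2$. On the other hand, if we treat the limits
\eqref{eq:two-limits} as equalities, then
\[
 M_0M_2=(M_1+H)\Bigl(M_1-\frac H4\Bigr)
 =\frac{25}{16}M_1^2-\Bigl(\frac34M_1-\frac H2\Bigr)^2
 \le\frac{25}{16}M_1^2,
\]
whatever the size of $M_1$. Since $25/16<2$, the function $v$ must change
sign. In a linear form of this argument, the discrepancy is at least
$H/4+o(1)$, while one sign change can absorb only $O(hS^2)$ of it. This
gives \eqref{eq:count}.

Section~\ref{sec:counting} carries out the count.
Sections~\ref{sec:que} and~\ref{sec:energy} prove
Theorem~\ref{thm:differences}.

\subsection*{Comparison with earlier methods}
Following work of Jung and Young on Eisenstein series \cite{JY19}, Zenz
studies the correlation
\begin{equation}\label{eq:correlation}
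 C(\delta)=\int_\RR v(s)v(s+\delta)\,ds
\end{equation}
for $\delta\asymp h$. He proves an asymptotic formula whose main term is
negative at a suitable shift. For this he approximates a Mellin transform
by a Dirichlet polynomial, converts QUE into a statement on shifted
convolution sums, and treats four ranges of frequencies separately. His
last step is a covering argument that turns a negative correlation into
sign changes \cite[Lem.~3.1]{Zenz26}. We keep that step, and reproduce it
in the second half of the proof of Lemma~\ref{lem:count}. The asymptotic
formula is replaced by an elementary upper bound for $C(\delta)$.

Jang and Jung derive their limits from a Rellich identity, in the manner
of Christianson, Toth and Zelditch \cite{CTZ}. They then use derivatives
of all orders, the method of moments and Bochner's theorem to find one
sign change on each fixed segment. The kinship between their limits and
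the correlation formula is pointed out in \cite[\S2]{Zenz26}.
Section~\ref{sec:energy} is their Rellich argument, shortened by the fact
that dilation along $\beta$ is an isometry of $\HH$, so that
differentiation along $\beta$ preserves the eigenvalue equation.

What we add is that derivatives of order at most two suffice, and that
they give a quantitative count. On the Fourier side, this reflects the
inequality
\[
 \cos\bigl(\pi\sqrt{3/2}\,\xi\bigr)\le(1-\xi^2)(1-5\xi^2)
 \qquad(\xi\in\RR).
\]
The majorant vanishes at the normalized frequencies $\xi=\pm1$, near
which QUE does not control the restriction. It is valid on the whole
line, so no decomposition into ranges is required. For other
inequalities of Sturm type, which count sign changes through negative
Sobolev norms, see Jiang \cite{Jiang26} and the work of Steinerberger
cited there.

\section{From two derivatives to nodal domains}
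\label{sec:counting}

In this section we deduce Theorem~\ref{thm:main} from
\eqref{eq:two-limits}. The following lemma applies to an arbitrary
function $v$.

\begin{lemma}\label{lem:count}
Let $v\in C_c^2(\RR)$ be real, with $|v|\le S$. Suppose that $Z$ is a set
of $K$ real numbers such that, whenever $v(a)v(b)<0$, some point of $Z$
lies between $a$ and $b$. Then for every $\ell>0$,
\begin{equation}\label{eq:key}
 \pi\ell KS^2\ge4\ell^2\|v'\|^2-\|v\|^2-2\ell^4\|v''\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $(f+f'')\sin t$ is the derivative of $f'\sin t-f\cos t$, the choice
$f(t)=v(s+\ell t)$ gives Sturm's identity
\[
 v(s)+v(s+\pi\ell)=\int_0^\pi(v+\ell^2v'')(s+\ell t)\,\sin t\,dt.
\]
By Minkowski's inequality, the right side has $L^2$ norm at most
$2\|v+\ell^2v''\|$. We square this bound and use $\int vv''=-\|v'\|^2$.
With $C$ defined by \eqref{eq:correlation}, the result is
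\[
 2\|v\|^2+2C(\pi\ell)
 \le4\bigl(\|v\|^2-2\ell^2\|v'\|^2+\ell^4\|v''\|^2\bigr).
\]
Thus $-C(\pi\ell)$ is at least the right side of \eqref{eq:key}.

The product $v(s)v(s+\pi\ell)$ is always at least $-S^2$. It can be
negative only if $s\in[z-\pi\ell,z]$ for some $z\in Z$, and these
intervals have total length $\pi\ell K$. Hence
$-C(\pi\ell)\le\pi\ell KS^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $T$, the first limit in \eqref{eq:two-limits} shows that
$u\not\equiv0$. Being real analytic on $\RR$, the function $u$ then has
finitely many zeros in $I$. As $0\le\psi\le1$, Lemma~\ref{lem:count}
applies to $v=\psi u$, with $Z$ the set of the $K_\beta(\phi)$ sign
changes of $u$ in $I$. Taking $\ell^2=\frac32h^2$ and using
\eqref{eq:two-limits}, we find
\begin{align*}
 \pi\sqrt{3/2}\,hK_\beta(\phi)S^2
 &\ge6M_1-M_0-\tfrac92M_2\\
 &\ge5(M_1-M_2)-(M_0-M_1)=\frac H4+o(1).
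\end{align*}
Since $h<1/T$, this proves \eqref{eq:count}. The bound for
$K_\beta(\phi)$ now follows from \eqref{eq:supnorm} with $\eps/2$ in
place of $\eps$, and the bound for $N_{\mathrm{in}}^\beta(\phi)$ from
\eqref{eq:topology}.
\end{proof}

\section{Equidistribution near the segment}
\label{sec:que}

We use the coordinates $z=ie^{s+i\theta}$ on the rectangle
$\Omega=I\times(-\theta_0,\theta_0)$, where $\theta_0=1/(4y_1)$. Since
$y_0>1$, its closure lies in the interior of the standard fundamental
domain, and we regard $\Omega$ as a subset of $X$. The hyperbolic metric
is $\rho\,(ds^2+d\theta^2)$ with $\rho(\theta)=\cos^{-2}\theta$, so
$d\mu=\rho\,ds\,d\theta$. The reflection is $\theta\mapsto-\theta$. Hence
$U(s,\theta)=\phi(ie^{s+i\theta})$ satisfies $U(s,0)=u(s)$ and
\begin{equation}\label{eq:pde}
 h^2(U_{ss}+U_{\theta\theta})+\rho U=0,\qquad U_\theta(s,0)=0.
\end{equation}

The arithmetic QUE theorem of Lindenstrauss \cite[Thm.~1.4]{Lin06} and
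Soundararajan \cite[Thm.~1]{Sound10} says that the microlocal lifts of
the forms $\phi$ tend to the Liouville probability measure. We state it
on $\Omega$, using the standard description of these lifts by matrix
elements \cite{Zel87,Zel91}.

\begin{theorem}[Lindenstrauss, Soundararajan]\label{thm:que}
Let $A$ be a fixed classical pseudodifferential operator of order zero
whose kernel has compact support in $\Omega\times\Omega$. Let $a_0(z)$ be
the mean of its principal symbol over the unit cotangent circle at $z$.
Then $\langle A\phi,\phi\rangle\to\frac3\pi\int_\Omega a_0\,d\mu$.
\end{theorem}

The next lemma restates this in terms of derivatives of $U$. Write
$D=(h\partial_s,h\partial_\theta)$ and
$\av(p)=\frac1{2\pi}\int_0^{2\pi}p(\cos\omega,\sin\omega)\,d\omega$.

\begin{lemma}\label{lem:que}
Fix $a\in C_c^\infty(\Omega)$ and real homogeneous polynomials $p,q$ of
degree $m\ge0$ in two variables. Then
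\[
 \iint_{\theta>0}a\cdot p(D)U\cdot q(D)U\,ds\,d\theta
 \longrightarrow\frac3\pi\av(pq)\iint_{\theta>0}a\rho^m\,ds\,d\theta.
\]
\end{lemma}

\begin{proof}
By polarization we may assume $p=q$. Let $P=p(\partial_s,\partial_\theta)$
and $L=P^*(a/\rho)P$, where the adjoint is taken with respect to $\mu$. A
properly supported parametrix for $\Delta_+^m$ on $\Omega$ gives
$L=A\Delta_+^m+R$. Here $A$ has order zero, $R$ is smoothing, both have
compactly supported kernels, and $R=0$ if $m=0$. Therefore
\[
 \iint_\Omega a\,(p(D)U)^2\,ds\,d\theta
 =h^{2m}\langle L\phi,\phi\rangle=\langle A\phi,\phi\rangle+o(1).
\]
At the unit covector $\sqrt\rho\,(\cos\omega,\sin\omega)$, the principal
symbol of $A$ is $a\rho^{m-1}p(\cos\omega,\sin\omega)^2$. As $a$ is
arbitrary, Theorem~\ref{thm:que} shows that the positive measures
$(p(D)U)^2\,ds\,d\theta$ converge vaguely on $\Omega$ to
$\frac3\pi\av(p^2)\rho^m\,ds\,d\theta$. The limit gives no mass to the
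line $\theta=0$, so the convergence persists after restriction to
$\theta>0$.
\end{proof}

\section{The energy identity}
\label{sec:energy}

\begin{proof}[Proof of Theorem~\ref{thm:differences}]
Put $V=(h\partial_s)^jU$ and $u_j=h^ju^{(j)}$. Since $\rho$ does not
depend on $s$, the function $V$ also satisfies \eqref{eq:pde}. Define
\[
 E=\rho V^2+h^2V_\theta^2-h^2V_s^2,\qquad F=2h^2V_sV_\theta.
\]
Then $E(s,0)=u_j^2-u_{j+1}^2$, and
\[
 \partial_\theta E+\partial_sF
 =\rho'V^2+2V_\theta\bigl(\rho V+h^2V_{\theta\theta}+h^2V_{ss}\bigr)
 =\rho'V^2.
\]
Fix $w\in C_c^\infty(I)$, and $\chi\in C_c^\infty((-\theta_0,\theta_0))$
with $\chi(0)=1$. Multiplying by $w(s)\chi(\theta)$ and integrating by
parts over $\theta>0$ gives the Rellich identity
\begin{equation}\label{eq:rellich}
 \int_Iw\,(u_j^2-u_{j+1}^2)\,ds
 =-\iint_{\theta>0}\bigl(w\chi'E+w\chi\rho'V^2+w'\chi F\bigr)\,ds\,d\theta.
\end{equation}

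By Lemma~\ref{lem:que}, the limit of the right side is found by replacing
$V^2$, $h^2V_s^2$, $h^2V_\theta^2$ and $F$ with $3/\pi$ times
\[
 c_j\rho^j,\qquad c_{j+1}\rho^{j+1},\qquad
 (c_j-c_{j+1})\rho^{j+1}\qquad\text{and}\qquad0,
\]
respectively. Wallis's recursion gives $2(c_j-c_{j+1})=c_j/(j+1)$. Thus
$E$ is replaced with $G(\theta)=\frac3\pi c_j\rho^{j+1}/(j+1)$, and
$\rho'V^2$ with $G'(\theta)$. The integrand becomes $w\cdot(\chi G)'$,
and so
\begin{equation}\label{eq:weighted}
 \int_Iw\,(u_j^2-u_{j+1}^2)\,ds\longrightarrow G(0)\int_Iw\,ds
 =\frac3\pi\,\frac{c_j}{j+1}\int_Iw\,ds.
\end{equation}

It remains to move the cutoff inside the derivatives. First take $w\ge0$
with $w=1$ on $\supp\psi$. Starting from $|u_0|\le S$, induction on $j$
in \eqref{eq:weighted} gives $\int_Iwu_j^2\,ds\ll1+S^2$. By Leibniz's
rule, $h^jv^{(j)}-\psi u_j$ vanishes outside $\supp\psi$ and is
$O(h\sum_{k<j}|u_k|)$. Cauchy--Schwarz therefore yields
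\[
 M_j=\int_I\psi^2u_j^2\,ds+O\bigl(h(1+S^2)\bigr),
\]
and the error tends to zero by \eqref{eq:supnorm}. The theorem now
follows from \eqref{eq:weighted} with $w=\psi^2$. The values $c_0=1$ and
$c_1=1/2$ give \eqref{eq:two-limits}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The cusp plays no role in the proof of \eqref{eq:count}. The same
argument applies to a geodesic segment fixed by a reflection of a compact
hyperbolic surface, for any sequence of real even $L^2$-normalized
eigenfunctions that satisfies QUE and $S=o(T^{1/2})$. One only replaces
$3/\pi$ by the reciprocal of the area and takes $\theta_0$ small.
\end{remark}

\appendix
\section{The correlation formula}
\label{app:correlation}

Zenz's asymptotic formula \cite[Thm.~1.2]{Zenz26} was not needed above.
We note that it too follows from Theorem~\ref{thm:differences}, now used
for all $j$, by a variant of the moment argument in \cite{JJ18}.

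\begin{corollary}
For fixed $\alpha\in\RR$, with $J_0$ the usual Bessel function,
\[
 C\bigl(\log(1+\alpha/T)\bigr)-\cos\alpha\,C(0)
 \longrightarrow2H\bigl(J_0(\alpha)-\cos\alpha\bigr).
\]
\end{corollary}

\begin{proof}
Plancherel's theorem provides an even positive measure $\nu_\phi$ on
$\RR$ such that $C(\alpha h)=\int\cos(\alpha\xi)\,d\nu_\phi$ and
$M_j=\int\xi^{2j}\,d\nu_\phi$. The measure
$d\nu=\frac{2H}\pi(1-\xi^2)^{-1/2}d\xi$ on $(-1,1)$ has $2j$-th moment
$2Hc_j$. Hence Theorem~\ref{thm:differences} says that
$\int f\,d\nu_\phi\to\int f\,d\nu$ for every polynomial $f$ divisible by
$1-\xi^2$. In particular, the positive measures $(1-\xi^2)^2\nu_\phi$
converge in moments to the compactly supported measure $(1-\xi^2)^2\nu$,
and therefore converge weakly. We can write
\[
 \cos(\alpha\xi)-\cos\alpha
 =\tfrac12\alpha\sin\alpha\,(1-\xi^2)+(1-\xi^2)^2r(\xi)
\]
with $r$ bounded and continuous. It follows that
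\[
 C(\alpha h)-\cos\alpha\,C(0)\longrightarrow
 \int\bigl(\cos(\alpha\xi)-\cos\alpha\bigr)\,d\nu
 =2H\bigl(J_0(\alpha)-\cos\alpha\bigr).
\]
Finally, $\log(1+\alpha/T)=\alpha h+O_\alpha(h^2)$ and
$|C'|\le\|v\|\,\|v'\|\ll(1+S^2)/h$. Changing the shift thus costs
$O_\alpha(h(1+S^2))=o(1)$.
\end{proof}

\end{document}
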